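\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\vol}{vol}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\so}{{\rm SO}}
\newcommand{\M}{{\rm M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defi}[1]{\textit{#1}}

\title[Many-body upper bounds for congruent packings]{Many-body upper bounds for the packing density of congruent copies of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52C17, 90C22}
\keywords{Tetrahedra packings, octahedra packings, Euclidean motion group, functions of positive type, sums of squares}

\begin{document}

\begin{abstract}
We strengthen the bound of Oliveira and Vallentin for packings of congruent copies of a convex body in~$\R^n$ by a correction term that depends on several bodies at once. When this term is a sum of squares of level~$t$, we get a hierarchy that starts at their bound and converges to the packing density of every convex body, with error~$O(t^{-1/(n-1)})$. With explicit functions we prove that regular tetrahedra leave a fraction of at least~$10^{-7}$ of space uncovered, and regular octahedra at least~$10^{-6}$; the previous records were $2.6\cdot10^{-25}$ and $1.4\cdot10^{-12}$. For regular simplices in~$\R^n$ the uncovered fraction is at least a constant times~$n^{-2}$.
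\end{abstract}

\maketitle

\section{Introduction}

How large a part of~$\R^n$ must stay empty when it is packed with congruent copies of a convex body~$\Kcal$?

A \defi{copy} of~$\Kcal$ is its image under a rotation and a translation, and a \defi{packing} is a family of copies whose interiors are disjoint. We write~$\delta(\Kcal)$ for the supremum of the densities of all packings, so the question asks for upper bounds on~$\delta(\Kcal)$.

Oliveira and Vallentin~\cite{OV} derive such bounds from functions of positive type on the Euclidean motion group. Their theorem looks at two bodies at a time. Theorem~\ref{thm:main} below removes this restriction. We show that the new bound is sharp for every convex body, and we use it to improve the known bounds for regular polytopes. We begin with a review of earlier work.

Most is known for balls, where the theorem of~\cite{OV} reduces to the linear programming bound of Cohn and Elkies~\cite{CE}. That bound is sharp in dimensions~$8$ and~$24$, by Viazovska~\cite{Via} and Cohn, Kumar, Miller, Radchenko, and Viazovska~\cite{CKMRV}, but Li~\cite{Li} proved that it is not sharp in dimension~$3$. Wackenhuth~\cite{Wac} extended it to ball packings in other homogeneous spaces. Cohn and Salmon~\cite{CS}, building on de Laat and Vallentin~\cite{LV}, placed it in a hierarchy that converges to the sphere packing density. Cohn, de Laat, and Salmon~\cite{CLS} computed three-point bounds, and Bekker~\cite{Bek} gave an exact copositive formulation and another convergent hierarchy.

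Less has been done for bodies whose orientation matters. The bound~$0.98103$ computed in~\cite{OV} for the regular pentagon has been superseded by the solution of that problem by Hales and Kusner~\cite{HK}. Oliveira, Spomer, and Vallentin~\cite{OSV} recently carried the two-body bound over to spherical polygons, and they name higher-order bounds as a direction for further work.

The long-term goal stated in~\cite{OV} is the regular tetrahedron, whose history is told by Lagarias and Zong~\cite{LZ}. The best packing known, due to Chen, Engel, and Glotzer~\cite{CEG}, has density~$0.8563\ldots$. To our knowledge the best upper bound is still $1-2.6\ldots\cdot10^{-25}$, proved by Gravel, Elser, and Kallus~\cite{GEK}, who also obtained $1-1.4\ldots\cdot10^{-12}$ for the regular octahedron. Fejes T\'oth, Fodor, and V\'{\i}gh~\cite{FFV} bounded the density of the regular cross-polytope for~$n\geq7$, and remarked that it is unclear whether the method of~\cite{GEK} extends to higher dimensions. We know of no earlier explicit bound below~$1$ for regular simplices with~$n\geq4$, or for cross-polytopes with~$n=5,6$.

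\subsection{The main theorem}

Let~$n\geq2$. An element $g=(x,A)$ of the motion group $\M(n)=\R^n\rtimes\so(n)$ acts by $gy=x+Ay$, and~$e$ denotes the identity. The Haar measure~$dg$ is the product of Lebesgue measure and the invariant probability measure on~$\so(n)$; it is left and right invariant. A continuous function $f\colon\M(n)\to\R$ is of \defi{positive type} if every finite matrix $\bigl(f(g_i^{-1}g_j)\bigr)_{i,j}$ is symmetric and positive semidefinite.

A set $X\subseteq\M(n)$ is \defi{independent} if the bodies~$g\Kcal$, for distinct~$g\in X$, have disjoint interiors. Let~$\Ncal$ be the family of finite sets $S\subseteq\M(n)\setminus\{e\}$ for which $S^+=S\cup\{e\}$ is independent. Its members describe the possible surroundings of~$\Kcal$ in a packing. Given $h\colon\Ncal\to\R$, we average over the choice of the central body:
\[
\overline h(S)=\frac1{|S^+|}\sum_{g\in S^+}h\bigl(g^{-1}S^+\setminus\{e\}\bigr).
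\]

\begin{theorem}
\label{thm:main}
Let $\Kcal\subseteq\R^n$ be a convex body. Suppose that the real-valued functions $f\in L^1(\M(n))$ and $h\colon\Ncal\to\R$ satisfy:
\begin{enumerate}
\item[(i)] $f$ is continuous and of positive type, and $\lambda=\int_{\M(n)}f(g)\,dg>0$;
\item[(ii)] $\sum_{S\subseteq P}h(S)\geq0$ for all $P\in\Ncal$;
\item[(iii)] $f(g)+\overline h(\{g\})\leq0$ for all $\{g\}\in\Ncal$, and $\overline h(S)\leq0$ for all $S\in\Ncal$ with $|S|\geq2$.
\end{enumerate}
Then
\begin{equation}
\label{eq:bound}
\delta(\Kcal)\leq\frac{f(e)+h(\emptyset)}{\lambda}\vol\Kcal.
\end{equation}
\end{theorem}

The case~$h=0$ is Theorem~1.1 of~\cite{OV}. With a nonzero~$h$, the function~$f$ may be positive at motions that produce no overlap. Musin~\cite{Mus} used a relaxation of this kind for the kissing number.

Condition~(ii) can be enforced by a semidefinite constraint. Call~$h$ a \defi{sum of squares of level~$t$} if there is a real positive semidefinite kernel~$H$ on $\{\,S\in\Ncal:|S|\leq t\,\}$ such that
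\begin{equation}
\label{eq:sos}
h(S)=\sum_{S_1\cup S_2=S}H(S_1,S_2)\qquad\text{for all }S\in\Ncal.
\end{equation}
Then the sum in~(ii) equals $\sum_{S_1,S_2\subseteq P}H(S_1,S_2)\geq0$, and~(iii) involves at most~$2t+1$ bodies at a time. Let~$\vartheta_t(\Kcal)$ be the infimum of the right side of~\eqref{eq:bound} over the pairs~$(f,h)$ that satisfy (i)--(iii) with~$h$ of this form. So~$\vartheta_0$ is the bound of Oliveira and Vallentin, and~$\vartheta_1$ is a three-body bound.

\begin{theorem}
\label{thm:rate}
Let~$\Kcal$ be contained in the ball of diameter~$d$ about the origin, and let~$m\geq1$ be an integer. If $t\geq3(m+1)^{n-1}d^n/\vol\Kcal$, then
\[
\delta(\Kcal)\leq\vartheta_t(\Kcal)\leq(1+1/m)^n\,\delta(\Kcal).
\]
In particular, $\vartheta_t(\Kcal)=\delta(\Kcal)+O(t^{-1/(n-1)})$ for every convex body~$\Kcal$.
\end{theorem}

Thus the infimum in Theorem~\ref{thm:main} always equals~$\delta(\Kcal)$, which by~\cite{Li} is false under the restriction~$h=0$. For balls, convergence of related hierarchies is proved in~\cite{CS,Bek}, but we are not aware of this rate even there. Treating all bodies in a large cube at once would give the exponent~$1/n$. We gain by sweeping the cube slab by slab, an idea taken from the treewidth bounds for the Sherali--Adams hierarchy on finite graphs of Bienstock and Ozbay~\cite{BO} and Magen and Moharrami~\cite{MM}.

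Condition~(ii) can also be verified by geometry, and this gives the following bounds.

\begin{theorem}
\label{thm:poly}
We have
\[
1-\delta(\Kcal)\geq
\begin{cases}
10^{-7}&\text{for the regular tetrahedron,}\\
10^{-6}&\text{for the regular octahedron,}\\
4\cdot10^{-12}\,n^{-2}&\text{for the regular simplex in $\R^n$, $n\geq4$,}\\
10^{-14}&\text{for the regular cross-polytopes in $\R^5$ and $\R^6$.}
\end{cases}
\]
\end{theorem}

The first bound improves that of~\cite{GEK} by more than seventeen orders of magnitude. It still falls well short of the value~$0.01$ proposed there as a target. As in~\cite{GEK}, the obstruction is that small multiples of the dihedral angle are not multiples of~$\pi$. The recursion over nested balls used there loses a factor at every step. We replace it by one inequality for planar sections, Lemma~\ref{lem:corners}. The principle that mismatched angles waste area also appears in the work of Roth and Vaughan~\cite{RV} on squares.

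Theorem~\ref{thm:main} is proved in \S\ref{sec:proof} and Theorem~\ref{thm:rate} in \S\ref{sec:sos}. The planar estimates are in \S\ref{sec:planar}, and in \S\ref{sec:comp} we deduce Theorem~\ref{thm:poly}. A pocket calculator suffices for all numerical steps.

\section{Proving the main theorem}
\label{sec:proof}

\subsection{Packing density and finite packings}

Let~$B(p,T)$ be the ball with center~$p$ and radius~$T$. By the density of a packing we mean its upper density: the limit superior, as~$T\to\infty$, of the supremum over~$p$ of the covered fraction of~$B(p,T)$.

Put $\M_T=B(0,T)\times\so(n)$, and let~$\alpha_T$ be the largest size of an independent subset of~$\M_T$. If $\Kcal\subseteq B(0,d/2)$, then the bodies of a packing that meet~$B(p,T)$ correspond, after translation by~$-p$, to an independent subset of~$\M_{T+d/2}$. Hence
\begin{equation}
\label{eq:finite}
\delta(\Kcal)\leq\limsup_{T\to\infty}\frac{\alpha_T\vol\Kcal}{\vol B(0,T)}.
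\end{equation}

\subsection{A proof of the main theorem}

Let~$X$ be a finite independent set. For~$p\in X$, the subsets of $p^{-1}X\setminus\{e\}$ are the sets $p^{-1}Y\setminus\{e\}$ with $p\in Y\subseteq X$. Summing~(ii) over~$p$ gives
\[
0\leq\sum_{\emptyset\neq Y\subseteq X}\ \sum_{p\in Y}h\bigl(p^{-1}Y\setminus\{e\}\bigr).
\]
The inner sum equals $|Y|\,\overline h(q^{-1}Y\setminus\{e\})$ for any~$q\in Y$. It is~$h(\emptyset)$ if~$|Y|=1$. By~(iii), it is at most $-2f(p^{-1}q)$ if $Y=\{p,q\}$ has two elements, and at most~$0$ if~$|Y|\geq3$. Therefore
\begin{equation}
\label{eq:energy}
\sum_{p,q\in X}f(p^{-1}q)\leq|X|\,\bigl(f(e)+h(\emptyset)\bigr).
\end{equation}

To bound the left side from below we compare~$X$ with Haar measure, as Cohn and Zhao~\cite{CZ} do for balls. Let $X\subseteq\M_T$ have size~$\alpha_T$, and put $E=\M_{T+\sqrt T}$. For~$p\in\M_T$ we have $p^{-1}E\supseteq\M_{\sqrt T}$, so
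\[
\int_Ef(p^{-1}g)\,dg=\lambda+o(1)
\]
as~$T\to\infty$, uniformly in~$p\in\M_T$. For all other~$p$ this integral is at most~$\|f\|_1$ in absolute value, and $E\setminus\M_T$ has measure~$o(T^n)$. So
\[
\int_E\int_Ef(p^{-1}g)\,dg\,dp=(\lambda+o(1))\vol B(0,T).
\]
By~(i), the kernel~$f(p^{-1}q)$ defines a positive semidefinite form on finite signed measures of compact support. Apply the Cauchy--Schwarz inequality to the counting measure of~$X$ and the Haar measure of~$E$. With~\eqref{eq:energy} this gives
\[
\alpha_T^2(\lambda+o(1))^2\leq\alpha_T\bigl(f(e)+h(\emptyset)\bigr)(\lambda+o(1))\vol B(0,T).
\]
Theorem~\ref{thm:main} now follows from~\eqref{eq:finite}.\qed

\subsection{Using the uncovered space}

We describe the functions that will be used for polytopes. Fix~$r>0$, let~$\varphi$ be the uniform probability density on~$B(0,r)$, and put
\[
w=\one_\Kcal*\varphi*\varphi.
\]
Let~$\omega_n$ be the volume of the unit ball of~$\R^n$. For independent~$X$ and $y,y'\in\R^n$,
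\begin{equation}
\label{eq:w}
\sum_{g\in X}w(g^{-1}y)\leq1
\qquad\text{and}\qquad
|w(y)-w(y')|\leq\frac{\omega_{n-1}}{\omega_nr}\|y-y'\|.
\end{equation}
The first inequality holds because $w(g^{-1}y)=(\one_{g\Kcal}*\varphi*\varphi)(y)$. The second holds because $0\leq\one_\Kcal*\varphi\leq1$ and $B(y,r)\setminus B(y',r)$ has volume at most $\omega_{n-1}r^{n-1}\|y-y'\|$.

For~$P\in\Ncal$, let~$U(P)$ be the complement of $\bigcup_{g\in P^+}g\Kcal$.

\begin{corollary}
\label{cor:gap}
Suppose that $\gamma\in\R$ and $\tau\colon\M(n)\to\R$ satisfy
\begin{equation}
\label{eq:gap}
\int_{U(P)}w(y)\,dy+\sum_{g\in P}\bigl(\tau(g)-\tau(g^{-1})\bigr)\geq\gamma\vol\Kcal
\qquad\text{for all }P\in\Ncal.
\end{equation}
Then $\delta(\Kcal)\leq1-\gamma$.
\end{corollary}

\begin{proof}
Let $f(g)=\int_{g\Kcal}w(y)\,dy$. This function is continuous with compact support, and $\lambda=(\vol\Kcal)^2$. It is of positive type, since $f(p^{-1}q)$ is the $L^2$ inner product of $\one_{p\Kcal}*\varphi$ and $\one_{q\Kcal}*\varphi$. Put
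\[
h(\emptyset)=(1-\gamma)\vol\Kcal-f(e),\qquad h(\{g\})=-f(g)+\tau(g)-\tau(g^{-1}),
\]
and $h(S)=0$ for~$|S|\geq2$. Then $\overline h(\{g\})=-f(g)$, so~(iii) holds. Since $\int_{U(P)}w=\vol\Kcal-\sum_{g\in P^+}f(g)$, condition~(ii) is~\eqref{eq:gap}. The right side of~\eqref{eq:bound} is~$1-\gamma$.
\end{proof}

For this simple~$f$, the theorem amounts to sharing the uncovered space among the bodies. The term~$\tau$ transfers credit between them, as in the local density inequalities studied by Lagarias~\cite{Lag}.

\section{Sums of squares and the rate of convergence}
\label{sec:sos}

We prove the upper bound in Theorem~\ref{thm:rate}; the lower bound is Theorem~\ref{thm:main}.

Let $E=[0,md)^n\times\so(n)$, and let~$\alpha$ be the largest size of an independent subset of~$E$. The corresponding bodies lie in a cube of side~$(m+1)d$. Tiling space with this cube shows that
\begin{equation}
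\label{eq:cube}
\alpha\vol\Kcal\leq\delta(\Kcal)\,(m+1)^nd^n.
\end{equation}
Cut~$E$ into the slabs $E_j=\{\,(x,A)\in E:(j-1)d\leq x_1<jd\,\}$ for $1\leq j\leq m$, and put~$E_0=\emptyset$. Bodies that come from $E_{j-1}\cup E_j$ lie in a box of volume $3(m+1)^{n-1}d^n$. So independent subsets of $E_{j-1}\cup E_j$ have at most~$t$ elements.

For a finite independent set~$X$ write $X_j=X\cap E_j$. Let~$v_j(X)$ be the largest size of a set $Z\subseteq E_{j+1}\cup\dots\cup E_m$ for which~$X_j\cup Z$ is independent. Then $v_0=\alpha$ and~$v_m=0$. For such a set~$Z$ the union $X_{j-1}\cup X_j\cup Z$ is also independent, because the translation parts of elements of~$X_{j-1}$ and of~$Z$ are more than~$d$ apart. Hence
\[
\Delta_j(X)=v_{j-1}(X)-|X_j|-v_j(X)\geq0,
\qquad
\sum_{j=1}^m\Delta_j(X)=\alpha-|X\cap E|.
\]

For $u\in E$ and $S\in\Ncal$ define
\[
q_{u,j}(S)=\sum_{Y\subseteq S}(-1)^{|S\setminus Y|}\sqrt{\Delta_j(uY^+)}.
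\]
M\"obius inversion gives $\sum_{S\subseteq P}q_{u,j}(S)=\sqrt{\Delta_j(uP^+)}$. The number~$\Delta_j(X)$ depends only on $X_{j-1}\cup X_j$. So if some~$g\in S$ has $ug\notin E_{j-1}\cup E_j$, then the terms of~$q_{u,j}(S)$ cancel in pairs. In particular $q_{u,j}(S)=0$ when~$|S|>t$.

For fixed~$S$, the function $u\mapsto q_{u,j}(S)$ is bounded and Borel. Indeed, fix a finite independent set~$X$ and~$Y\subseteq X$. The condition $uX\cap E_j=uY$ is Borel in~$u$. The set of~$u$ for which~$uY$ extends to an independent set by~$k$ elements of the later slabs is the projection of a $\sigma$-compact set, since disjointness of interiors is a closed condition. So $u\mapsto v_j(uX)$ is Borel.

We may therefore define the positive semidefinite kernel
\[
H(S_1,S_2)=\sum_{j=1}^m\int_Eq_{u,j}(S_1)\,q_{u,j}(S_2)\,du,
\]
and~\eqref{eq:sos} gives a sum of squares~$h$ of level~$t$. Let $f(g)=\int_E\one_E(ug)\,du$. This is a continuous function of compact support with $\lambda=(md)^{2n}$. It is of positive type because $f(p^{-1}q)=\int_{\M(n)}\one_E(up)\one_E(uq)\,du$. For~$P\in\Ncal$,
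\[
\sum_{S\subseteq P}h(S)=\sum_{j=1}^m\int_E\Delta_j(uP^+)\,du=\alpha(md)^n-f(e)-\sum_{g\in P}f(g).
\]
A second M\"obius inversion shows that $h(\emptyset)=\alpha(md)^n-f(e)$, that $h(\{g\})=-f(g)$, and that~$h$ vanishes on larger sets. Thus~(iii) holds, and $\vartheta_t(\Kcal)\leq\alpha\vol\Kcal/(md)^n$. Together with~\eqref{eq:cube} this proves Theorem~\ref{thm:rate}.\qed

\section{Planar sections of polytope packings}
\label{sec:planar}

\subsection{Corners and uncovered area}

Let~$D$ be the open disk of radius~$R$ about the origin of~$\R^2$. Consider finitely many convex polygons whose interiors are pairwise disjoint inside~$D$. A \defi{corner} is a vertex of one of them, counted once for each polygon that has it as a vertex. Let the corners in~$D$ have norms $d_1\leq\dots\leq d_k$ and interior angles $\theta_1,\dots,\theta_k$. Put
\[
d_{k+1}=R,\qquad t_a=d_{a+1}-d_a,\qquad\Theta_a=\theta_1+\dots+\theta_a.
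\]

\begin{lemma}
\label{lem:corners}
The uncovered part of~$D$ has area at least $\frac12\sum_{a=1}^k|\sin\Theta_a|\,t_a^2$.
\end{lemma}

\begin{proof}
Inscribe in~$\partial D$ a convex polygon~$C$ that has the~$k$ corners in its interior, and whose vertices include every point where a side of a given polygon meets~$\partial D$. Each side that meets~$D$ intersects~$\overline D$ in a segment whose ends are corners in~$D$ or vertices of~$C$. These segments do not cross. Subdivide them at the corners, and extend the resulting plane graph to a triangulation of~$C$ without new vertices. Each triangle either lies in one of the polygons or has uncovered interior. In the second case we call it \defi{empty}.

At a vertex inside~$D$, each polygon occupies the angle of its corner there, or else a multiple of~$\pi$. So the angles of the empty triangles at this vertex and the angles of the corners at it add up to~$0$ modulo~$\pi$.

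Fix~$a$ with~$t_a>0$, and add these congruences over the vertices of norm at most~$d_a$. An empty triangle with no or three such vertices contributes~$0$ modulo~$\pi$. In any other empty triangle one vertex is separated from the other two by this threshold. The triangle contributes, modulo~$\pi$, plus or minus its angle at that vertex. Since $|\sin|$ is subadditive, $|\sin\Theta_a|$ is at most the sum of the sines of these angles.

Multiply by~$t_a^2$ and sum over~$a$. Take an empty triangle of area~$A$ whose vertices have norms $\rho_1\leq\rho_2\leq\rho_3$ and angles $\psi_1,\psi_2,\psi_3$. Its first vertex is the separated one when $[d_a,d_{a+1}]\subseteq[\rho_1,\rho_2]$, and its third when $[d_a,d_{a+1}]\subseteq[\rho_2,\rho_3]$. Its total contribution is therefore at most
\begin{equation}
\label{eq:triangle}
(\rho_2-\rho_1)^2\sin\psi_1+(\rho_3-\rho_2)^2\sin\psi_3.
\end{equation}
Each side is at least as long as the difference of the norms of its ends, so
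\[
2A\geq(\rho_2-\rho_1)(\rho_3-\rho_1)\sin\psi_1
\quad\text{and}\quad
2A\geq(\rho_3-\rho_2)(\rho_3-\rho_1)\sin\psi_3.
\]
Hence~\eqref{eq:triangle} is at most~$2A$. Summing over the empty triangles proves the lemma.
\end{proof}

If all angles are close to a common value, then few corners can be near the center. This gives a bound that does not depend on~$k$.

\begin{lemma}
\label{lem:disk}
Suppose that each polygon has at most one corner in~$D$, that one polygon~$Q_0$ has a corner at the origin and meets~$D$ in a sector, and that $\sum_j|\theta_j-\theta|\leq\varepsilon$, where $0<\theta<\pi$. Put $\mu=(2\pi+\varepsilon)/\theta$. Let~$m>\mu$ be an integer such that $|\sin a\theta|>\varepsilon$ for $1\leq a<m$. Then the uncovered part of~$D$ has area at least~$cR^2$, where
\begin{equation}
\label{eq:c}
\frac1c=\frac2{(m-\mu)^2}\sum_{a=1}^{m-1}\frac{(m-a)^2}{|\sin a\theta|-\varepsilon}.
\end{equation}
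\end{lemma}

\begin{proof}
We first enlarge the polygons; a similar step for wedges in a ball occurs in~\cite{GEK}. Let~$Q\neq Q_0$ meet~$D$. Each component of $\partial Q\cap D$ is a chord or a pair of segments joined at the corner, and it cuts off one component of~$D\setminus Q$. Let~$C_Q$ be the component that contains $Q_0^\circ\cap D$, and put $Q'=D\setminus C_Q$. Then~$Q'$ contains~$Q\cap D$, and it is the intersection of~$D$ with a half-plane or with the tangent cone of~$Q$ at its corner.

Two such sets $Q_1',Q_2'$ are nested or have disjoint interiors. Indeed, if $Q_2^\circ\cap D\not\subseteq C_{Q_1}$, then~$C_{Q_1}$ misses~$Q_2$, so $C_{Q_1}\subseteq C_{Q_2}$. The same holds with the indices exchanged. In the remaining case the interior of~$Q_1'$ is connected, misses~$Q_2$, and meets~$C_{Q_2}$, so it lies in~$C_{Q_2}$.

Keep~$Q_0$ and the maximal sets~$Q'$. This creates no corners and no uncovered area in~$D$. So we may assume that each polygon with a corner in~$D$ agrees inside~$D$ with its tangent cone at that corner.

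These cones cut out arcs of~$\partial D$ with disjoint interiors. The $j$th arc stays at distance at least~$R-d_j$ from the apex and subtends the angle~$\theta_j$ there, so its length is at least $\theta_j(R-d_j)$. The lengths add up to at most~$2\pi R$, whence
\[
\sum_aa\,t_a=\sum_j(R-d_j)\leq\mu R.
\]
As~$d_1=0$, we have $\sum_at_a=R$. With $t_a=0$ for~$a>k$, it follows that
\[
(m-\mu)R\leq\sum_{a<m}(m-a)\,t_a.
\]
By Lemma~\ref{lem:corners} the uncovered area is at least $\frac12\sum_{a<m}(|\sin a\theta|-\varepsilon)t_a^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Cutting across a ridge}
\label{sec:ridge}

Now let $\Kcal\subseteq\R^n$, $n\geq3$, be a polytope all of whose dihedral angles equal~$\theta$. A \defi{ridge} is a face of dimension~$n-2$. The \defi{depth} of a point of a ridge is its least distance to the hyperplanes of the facets that do not contain the ridge. Every other ridge of the same body is at least that far from the point.

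For~$z$ in a ridge~$G$ of~$\Kcal$, let~$\Pi_z$ be the two-dimensional plane through~$z$ orthogonal to~$G$. Let~$D(z,R)$ be the open disk in~$\Pi_z$ with center~$z$ and radius~$R$. As~$z$ runs over the points of depth at least~$2R$ in all ridges of~$\Kcal$, these disks are pairwise disjoint, and each meets~$\Kcal$ in a sector of angle~$\theta$. If~$z$ has depth at least~$2r$, then
\begin{equation}
\label{eq:w-ridge}
w(z)=\theta/(2\pi).
\end{equation}

Fix~$P\in\Ncal$ and~$G$. For almost all~$z\in G$, the plane~$\Pi_z$ meets the interior of every body~$g\Kcal$, $g\in P^+$, that it meets at all. For almost all~$z$ it also misses every face whose orthogonal projection to the affine hull of~$G$ has dimension less than~$n-2$. We consider only such~$z$. The sections of the bodies are then polygons with disjoint interiors, and their corners are the points where~$\Pi_z$ crosses ridges.

Choose orthonormal coordinates with $G\subseteq\{0\}\times\R^{n-2}$. A ridge~$G'$ that produces a corner is parallel to $\{\,(\Lambda y,y):y\in\R^{n-2}\,\}$ for some linear map~$\Lambda$. The operator norm of~$\Lambda$ is the \defi{slope} of~$G'$. Ridges not of this form have infinite slope. For~$n=3$ the slope is the tangent of the angle between the two edges.

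\begin{lemma}
\label{lem:slope}
The angle~$\theta'$ of a corner produced by a ridge of slope~$b$ satisfies $|\theta'-\theta|\leq b^2/2$.
\end{lemma}

\begin{proof}
The outer normals of the two facets at~$G'$ have the form $(u_i,-\Lambda^{\sf T}u_i)$, where $u_1,u_2\in\R^2$ are outer normals of the two sides of the section. The map $u\mapsto(u,-\Lambda^{\sf T}u)$ has singular values in $[1,\sqrt{1+b^2}]$. Up to similarities it is therefore ${\rm diag}(1,\exp s)$ with $0\leq s\leq\frac12\log(1+b^2)\leq b^2/2$. As~$s$ increases, the polar angle~$\psi$ of the image of a fixed vector changes at the rate $\sin\psi\cos\psi$, which is at most~$1/2$ in absolute value. So the angle between two vectors changes by at most~$s$.
\end{proof}

\section{Computations for regular polytopes}
\label{sec:comp}

We prove Theorem~\ref{thm:poly} by verifying~\eqref{eq:gap}. Throughout, $P\in\Ncal$ is arbitrary.

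\subsection{Tetrahedra and octahedra}

Let~$\Kcal$ be the regular tetrahedron or octahedron with unit edges. In both cases each vertex is at distance~$0$ or $\eta=\sqrt{2/3}$ from each facet plane. The table lists the number~$\nu$ of edges, the solid angle~$\Omega$ at a vertex, and our choice of three parameters $\ell$, $N$, and~$m$.
\[
\begin{array}{l|cccc|ccc}
&\nu&\vol\Kcal&\theta&\Omega&\ell&N&m\\ \hline
\text{tetrahedron}&6&\sqrt2/12&\arccos(1/3)&3\theta-\pi&0.075&39&10\\
\text{octahedron}&12&\sqrt2/3&\arccos(-1/3)&4\theta-2\pi&0.12&14&5
\end{array}
\]
Below, values for the octahedron are given in brackets. Put
\[
L=1-2\ell,\qquad r=\frac{\ell\eta}2,\qquad R=\frac{3L}{35N}=0.001868\ldots\ \ [0.004653\ldots].
\]

We use Lemma~\ref{lem:disk} with $\varepsilon=1/16$. For both solids, the numbers~$|\sin a\theta|$ with $a=1,\dots,9$ are at least
\[
0.9428,\ \ 0.6285,\ \ 0.5237,\ \ 0.9777,\ \ 0.1280,\ \ 0.8923,\ \ 0.7229,\ \ 0.4104,\ \ 0.9965.
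\]
So the sum in~\eqref{eq:c} is less than~$778$ [$44$]. Since $\mu<5.156$ [$3.322$], we get $c>1/67$ [$1/32$].

Fix an edge~$G$. Let~$I$ be its middle segment of length~$L$, and let~$C$ be the cylinder $\bigcup_{z\in I}D(z,R)$. The points of~$I$ have depth at least $2r>2R$, so the cylinders of different edges are disjoint. We claim:
\begin{enumerate}
\item[C1.] on~$C$ we have $w\geq w_0$, where $w_0=0.150$ [$0.232$];
\item[C2.] at most~$N$ bodies~$g\Kcal$ with~$g\in P$ meet~$C$;
\item[C3.] for each of these bodies, the slopes~$b$ of its edges that meet~$C$ satisfy $\sum\min(\sqrt8,1/b)<35/6$.
\end{enumerate}

We first show how these claims give the bound. For $z\in I$ and $0\leq\rho\leq R$, let~$\Phi(z,\rho)$ be the sum of $\min(1,8b^2)$ over the corners in~$D(z,\rho)$, where~$b$ is the slope of the edge that produces the corner. Let~$R(z)$ be the largest~$\rho\leq R$ with $\Phi(z,\rho)<1$.

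The corners in~$D(z,R(z))$ satisfy $\sum b^2/2<1/16$. By Lemma~\ref{lem:slope}, their angles differ from~$\theta$ by at most~$\varepsilon$ in total. Their edges make angles of less than~$30^\circ$ with~$G$. Two edges of one body either make an angle of at least~$60^\circ$ or are parallel at distance~$1$, so no body has two corners in the disk. By Lemma~\ref{lem:disk}, the uncovered area in~$D(z,R)$ is at least~$cR(z)^2$.

An edge of finite slope~$b>0$ meets~$D(z,\rho)$ only for~$z$ in an interval of length at most~$2\rho/b$, and $\min(1,8b^2)/b\leq\min(\sqrt8,1/b)$. Edges of slope~$0$, including~$G$, contribute nothing to~$\Phi$. So by~C2 and~C3, the set of~$z\in I$ with $R(z)<\rho$ has length at most
\[
\int_I\Phi(z,\rho)\,dz\leq\frac{35}3N\rho=\frac{L\rho}R.
\]
It follows that
\[
\int_IR(z)^2\,dz\geq\int_0^R2\rho\,L\Bigl(1-\frac\rho R\Bigr)\,d\rho=\frac{LR^2}3.
\]
Summing over the edges and using~C1, we obtain~\eqref{eq:gap} with~$\tau=0$ and
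\[
\gamma=\frac{\nu\,w_0\,c\,LR^2}{3\vol\Kcal}>1.12\cdot10^{-7}\quad[1.01\cdot10^{-6}].
\]

It remains to prove the claims. Since $\omega_2/\omega_3=3/4$, equations~\eqref{eq:w} and~\eqref{eq:w-ridge} give
\[
w\geq\frac\theta{2\pi}-\frac{3R}{4r}=0.1501\ldots\ \ [0.2328\ldots]
\]
on~$C$. This is~C1.

For~C2, the Brunn--Minkowski inequality shows that $p\mapsto\vol(\Kcal\cap B(p,\eta))^{1/3}$ is concave on~$\Kcal$. Its minimum is attained at a vertex, where the volume is~$\Omega\eta^3/3$. So each body that meets~$C$ has at least this much volume within distance~$\eta+R$ of~$I$. The number of such bodies, including~$\Kcal$, is at most
\[
\frac{\pi(\eta+R)^2L+\frac43\pi(\eta+R)^3}{\Omega\eta^3/3}<40.9\quad[15.95].
\]

For~C3, note that the edges of one body have six directions, which in suitable coordinates are $(1,\pm1,0)$, $(1,0,\pm1)$, and $(0,1,\pm1)$. The cylinder has diameter less than~$1$, so it meets at most one edge of each direction. Let $\beta_1\leq\dots\leq\beta_6$ be the angles, in~$[0,\pi/2]$, between these directions and~$G$. Then $\sum_j\cos^2\beta_j=2$ and $\beta_2\geq\pi/6$. Put
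\[
\kappa_0=7\sqrt3-12,\qquad\kappa_1=16-8\sqrt3,\qquad F(y)=y-\frac{\kappa_1y^2}{1+y^2},
\]
so that $F(\cot\beta)=\cot\beta-\kappa_1\cos^2\beta$. The identity
\[
(1+y^2)(F(y)-\kappa_0)=(y-2+\sqrt3)^2(y-\sqrt3)
\]
shows that $F\leq\kappa_0=F(\sqrt3)$ on~$[0,\sqrt3]$. For $y\geq\sqrt3$ we have $F'(y)\geq1-\kappa_1\sqrt3/8>0$. Hence $\min(\sqrt8,\cot\beta_j)-\kappa_1\cos^2\beta_j$ is at most~$F(\sqrt8)$ for~$j=1$, and at most~$\kappa_0$ for~$j\geq2$. Adding up,
\[
\sum_{j=1}^6\min(\sqrt8,\cot\beta_j)\leq F(\sqrt8)+5\kappa_0+2\kappa_1<5.833<\frac{35}6.
\]
This proves~C3, and with it the first two bounds of Theorem~\ref{thm:poly}.

\subsection{Higher dimensions}

In high dimensions a count of neighbors by volume, as in~C2, would lose more than a polynomial factor. We avoid it by using the transfer term~$\tau$.

Let~$\Kcal$ be the regular simplex with~$n\geq4$, where $\cos\theta=1/n$, or the regular cross-polytope with $n=5,6$, where $\cos\theta=2/n-1$. Scale it so that each vertex is at distance~$0$ or~$1$ from each facet hyperplane. In all cases
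\begin{equation}
\label{eq:angles}
\theta/(2\pi)>0.209\qquad\text{and}\qquad|\sin a\theta|\geq1/n\quad\text{for }1\leq a\leq5.
\end{equation}
For the simplex, put $x=\arcsin(1/n)<0.253$. Then~$|\sin a\theta|$ equals $\sin ax\geq1/n$ for even~$a$, and $\cos ax>1/4$ for odd~$a$. For the two cross-polytopes the smallest of the five values are~$0.352$ and~$0.220\ldots$.

Put
\[
s=\frac1{24n^2},\qquad r=\frac s4,\qquad\sigma=\frac s{50\sqrt n},\qquad R=\frac\sigma{17}.
\]
Call a point of a ridge \defi{deep} if its depth is at least~$s$, \defi{half-deep} if its depth is at least~$s/2$, and \defi{shallow} if it is not deep. Volumes of subsets of ridges are $(n-2)$-dimensional, and~$\Gamma$ denotes the total volume of the ridges of~$\Kcal$. Each ridge is a simplex, and a point whose barycentric coordinates are all at least~$s$ is deep. So the deep points make up a fraction of at least $(1-(n-1)s)^{n-2}\geq23/24$ of each ridge.

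We have $\omega_{n-1}/\omega_n\leq\sqrt n/2$. By~\eqref{eq:w}, \eqref{eq:w-ridge}, and~\eqref{eq:angles}, it follows that $w>0.209-0.04>1/6$ within distance~$\sigma$ of any half-deep point of~$\Kcal$. Half-deep points of different ridges of one body are more than~$2\sigma$ apart. The first inequality in~\eqref{eq:w} now gives:
\begin{enumerate}
\item[($*$)] in any packing, a closed ball of radius~$\sigma$ contains half-deep points of at most five ridges.
\end{enumerate}

Call a deep point~$z$ of a ridge~$G$ of~$\Kcal$ \defi{good} if every corner in~$D(z,R)$ is a deep point of a ridge of slope at most~$1/(2\sqrt n)$. By~($*$) there are then at most five corners, one of which is the corner of~$\Kcal$ at~$z$. Lemma~\ref{lem:slope} and~\eqref{eq:angles} give $|\sin\Theta_a|\geq1/n-4/(8n)=1/(2n)$. By Lemma~\ref{lem:corners}, the uncovered area in~$D(z,R)$ is at least~$R^2/(20n)$. If~$\Gamma_0$ is the total volume of the good points, then
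\begin{equation}
\label{eq:good}
\int_{U(P)}w(y)\,dy\geq\frac{R^2}{120n}\,\Gamma_0.
\end{equation}

A deep point can fail to be good in two ways. The first is that some corner in its disk is shallow. For a ridge~$G$ of~$\Kcal$, take the volume of the set of shallow points of~$g\Kcal$ at distance less than~$R$ from the deep part of~$G$. Let~$\tau_0(g)$ be the sum of these volumes over all~$G$. The point~$z$ is the orthogonal projection to~$G$ of each corner in its disk, and projection does not increase volume. So the points that fail in the first way have total volume at most $\sum_{g\in P}\tau_0(g)$. On the other hand, $\tau_0(g^{-1})$ counts shallow points of~$\Kcal$ near the deep parts of the ridges of~$g\Kcal$. So~($*$) gives
\begin{equation}
\label{eq:return}
\sum_{g\in P}\tau_0(g^{-1})\leq\frac5{24}\,\Gamma.
\end{equation}

The second way to fail is that some corner is a deep point of a ridge~$G'$ of slope $b>1/(2\sqrt n)$. Fix~$G$ and~$G'$, and let~$p(z)$ be the point where the affine hull of~$G'$ meets~$\Pi_z$. Put
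\[
\begin{split}
Z&=\{\,z:\text{$z\in G$ and $p(z)\in G'$ are deep, }\|p(z)-z\|<R\,\},\\
Z'&=\{\,z:\text{$z\in G$ and $p(z)\in G'$ are half-deep, }\|p(z)-z\|\leq\sigma\,\}.
\end{split}
\]
In the notation of \S\ref{sec:ridge}, choose a unit vector~$u$ parallel to~$G$ with $\|\Lambda u\|=b$. A line with direction~$u$ meets~$Z$ in a set of length at most~$2R/b$. Suppose that it contains a point~$z\in Z$, and move~$z$ along it by at most~$16R/b$. Then $\|p(z)-z\|$ stays at most $17R=\sigma$, while~$z$ and~$p(z)$ move by at most
\[
16R\sqrt{1+b^{-2}}\leq\sigma\sqrt{1+4n}<s/2.
\]
So the line meets~$Z'$ in a set of length at least~$32R/b$, and $\vol Z\leq\vol Z'/16$. By~($*$), each point of~$G$ lies in~$Z'$ for at most four ridges~$G'$. Hence the points that fail in the second way have total volume at most~$\Gamma/4$.

Combining these estimates with~\eqref{eq:return}, we find
\[
\Gamma_0+\sum_{g\in P}\bigl(\tau_0(g)-\tau_0(g^{-1})\bigr)\geq\Bigl(\frac{23}{24}-\frac14-\frac5{24}\Bigr)\Gamma=\frac\Gamma2.
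\]
By~\eqref{eq:good}, condition~\eqref{eq:gap} holds with $\tau=R^2\tau_0/(120n)$ and
\[
\gamma=\frac{R^2}{240n}\cdot\frac\Gamma{\vol\Kcal}>\frac{10^{-11}}{n^6}\cdot\frac\Gamma{\vol\Kcal},
\]
where we used $1/R=20400\,n^{5/2}$.

Finally we compute~$\Gamma$. The inradius~$\varrho$ is~$1/(n+1)$ for the simplex and~$1/2$ for the cross-polytope, and the surface area is $n\vol\Kcal/\varrho$. Each facet is a regular simplex of height~$1/\sin\theta$ that contains~$n$ ridges, and each ridge lies in two facets. So
\[
\frac\Gamma{\vol\Kcal}=\frac{n^2(n-1)\sin\theta}{2\varrho}.
\]
For the simplex this exceeds~$0.45\,n^4$, which gives $\gamma>4\cdot10^{-12}\,n^{-2}$. For the two cross-polytopes it equals~$80$ and~$60\sqrt5$, which gives $\gamma>10^{-14}$. Corollary~\ref{cor:gap} completes the proof of Theorem~\ref{thm:poly}.\qed

\begin{thebibliography}{99}

\bibitem{Bek} B.~Bekker, \emph{Optimization hierarchies for extremal geometry through complete positivity}, PhD thesis, Delft University of Technology, 2026, arXiv:2609.34845.

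\bibitem{BO} D.~Bienstock and N.~Ozbay, Tree-width and the Sherali--Adams operator, \emph{Discrete Optim.} 1 (2004), 13--21.

\bibitem{CEG} E.R.~Chen, M.~Engel, and S.C.~Glotzer, Dense crystalline dimer packings of regular tetrahedra, \emph{Discrete Comput. Geom.} 44 (2010), 253--280.

\bibitem{CE} H.~Cohn and N.~Elkies, New upper bounds on sphere packings I, \emph{Ann. of Math.} 157 (2003), 689--714.

\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.D.~Miller, D.~Radchenko, and M.~Viazovska, The sphere packing problem in dimension 24, \emph{Ann. of Math.} 185 (2017), 1017--1033.

\bibitem{CLS} H.~Cohn, D.~de Laat, and A.~Salmon, Three-point bounds for sphere packing, arXiv:2206.15373.

\bibitem{CS} H.~Cohn and A.~Salmon, Sphere packing bounds via rescaling, arXiv:2108.10936.

\bibitem{CZ} H.~Cohn and Y.~Zhao, Sphere packing bounds via spherical codes, \emph{Duke Math. J.} 163 (2014), 1965--2002.

\bibitem{FFV} G.~Fejes T\'oth, F.~Fodor, and V.~V\'{\i}gh, The packing density of the $n$-dimensional cross-polytope, arXiv:1503.04571.

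\bibitem{GEK} S.~Gravel, V.~Elser, and Y.~Kallus, Upper bound on the packing density of regular tetrahedra and octahedra, \emph{Discrete Comput. Geom.} 46 (2011), 799--818.

\bibitem{HK} T.~Hales and W.~Kusner, Packings of regular pentagons in the plane, arXiv:1602.07220.

\bibitem{LV} D.~de Laat and F.~Vallentin, A semidefinite programming hierarchy for packing problems in discrete geometry, \emph{Math. Program.} 151 (2015), 529--553.

\bibitem{Lag} J.C.~Lagarias, Bounds for local density of sphere packings and the Kepler conjecture, \emph{Discrete Comput. Geom.} 27 (2002), 165--193.

\bibitem{LZ} J.C.~Lagarias and C.~Zong, Mysteries in packing regular tetrahedra, \emph{Notices Amer. Math. Soc.} 59 (2012), 1540--1549.

\bibitem{Li} R.~Li, Dual linear programming bounds for sphere packing via discrete reductions, arXiv:2206.09876.

\bibitem{MM} A.~Magen and M.~Moharrami, Robust algorithms for max independent set on minor-free graphs based on the Sherali--Adams hierarchy, in: \emph{APPROX--RANDOM 2009}, Lecture Notes in Comput. Sci. 5687, Springer, 2009.

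\bibitem{Mus} O.R.~Musin, The kissing number in four dimensions, \emph{Ann. of Math.} 168 (2008), 1--32.

\bibitem{OSV} F.M.~de Oliveira Filho, A.~Spomer, and F.~Vallentin, Bounding the density of spherical polygon packings, arXiv:2604.21451.

\bibitem{OV} F.M.~de Oliveira Filho and F.~Vallentin, Computing upper bounds for the packing density of congruent copies of a convex body, arXiv:1308.4893.

\bibitem{RV} K.F.~Roth and R.C.~Vaughan, Inefficiency in packing squares with unit squares, \emph{J. Combin. Theory Ser. A} 24 (1978), 170--186.

\bibitem{Via} M.~Viazovska, The sphere packing problem in dimension 8, \emph{Ann. of Math.} 185 (2017), 991--1015.

\bibitem{Wac} M.~Wackenhuth, Linear programming bounds in homogeneous spaces, I: Optimal packing density, arXiv:2505.23572.

\end{thebibliography}

\end{document}
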